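\documentclass{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proofclaim}{\begin{proof}[Proof of Claim]}{\end{proof}}

\newcommand{\dic}{\vec{\chi}}
\newcommand{\bid}{\overleftrightarrow}
\newcommand{\cH}{\vec{\mathcal H}}
\newcommand{\cS}{\vec{\mathcal S}}
\newcommand{\cC}{\mathcal C}
\newcommand{\sm}{\setminus}

\title{Digraphs with Dichromatic Number Three\\ and Local Arc-Connectivity Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\dic(D)$ be the dichromatic number of a digraph $D$, and $\lambda(D)$ its maximum local arc-connectivity. Aboulker, Aubian and Charbit determined the digraphs attaining Neumann-Lara's bound $\dic(D)\le\lambda(D)+1$ when $\lambda(D)\ne2$, and conjectured a description for $\lambda(D)=2$. We prove their conjecture, together with a version for list dicolouring. This gives, for every $k$, a Brooks-type theorem for digraphs in which $\lambda(u,v)+\lambda(v,u)\le 2k$ for all $u\neq v$. The hypothesis is sharp: for each $k\ge2$, $k$-dicolourability is decidable in linear time under it, and is NP-complete if $2k$ is replaced by $2k+1$. We also show that the extremal hypergraphs are exactly those obtained from extremal digraphs through a canonical partition of the arcs into directed cycles.
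\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{$k$-dicolouring} of a digraph $D$ assigns one of $k$ colours to each vertex so that no directed cycle is monochromatic. The least $k$ for which one exists is the \emph{dichromatic number} $\dic(D)$, introduced by Neumann-Lara~\cite{NL}. If $\bid G$ is obtained from a graph $G$ by turning each edge into two opposite arcs, then $\dic(\bid G)=\chi(G)$. So theorems on graph colouring are natural candidates for extension to digraphs. We complete one such extension here. The statements are in Section~\ref{sec:result}.

\subsection{The undirected case}

Let $\lambda(G)$ be the largest number of edge-disjoint paths between two vertices of a graph $G$. Then $\chi(G)\le\lambda(G)+1\le\Delta(G)+1$, and Brooks' Theorem tells when the two outer terms are equal. The graphs with $\chi(G)=\lambda(G)+1$ were found by Aboulker, Brettell, Havet, Marx and Trotignon~\cite{ABHMT} for $\lambda(G)=3$, and by Stiebitz and Toft~\cite{ST} in general. For $\lambda(G)\geq 3$, they are those with a block built by Haj\'os joins from copies of $K_{\lambda(G)+1}$ or, when $\lambda(G)=3$, from odd wheels. Bastida and Brettell~\cite{BB} extended this to list colouring of $2$-connected graphs.

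Schweser, Stiebitz and Toft~\cite{SST} proved the analogue for hypergraphs with $\lambda\ge3$. The case $\lambda=2$ is trivial for graphs but not for hypergraphs. It was treated recently by Yue~\cite{Yue}, and we return to it in Section~\ref{sec:hyper}.

\subsection{Our result: the directed case}\label{sec:result}

Let $\lambda(u,v)$ be the largest number of arc-disjoint directed paths from $u$ to $v$ in $D$, and let $\lambda(D)=\max_{u\ne v}\lambda(u,v)$. Neumann-Lara~\cite{NL} proved that $\dic(D)\le\lambda(D)+1$. Following Aboulker, Aubian and Charbit~\cite{AAC}, we call $D$ \emph{$k$-extremal} if it is strong, biconnected, and $\dic(D)=\lambda(D)+1=k+1$. These digraphs are described in~\cite{AAC} by the next two operations, the first of which comes from~\cite{HK}. We write $[u,v]$ for the digon $\{uv,vu\}$.

\begin{definition}[Directed Haj\'os join]
Let $D_1$ and $D_2$ share exactly one vertex $v$, let $uv$ be an arc of $D_1$, and let $vw$ be an arc of $D_2$. Their \emph{directed Haj\'os join} is $(D_1-uv)\cup(D_2-vw)+uw$.
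\end{definition}

A \emph{rim} of a tree $T$ is a directed cycle whose vertices are the leaves of $T$, in the circular order given by a plane embedding. Equivalently, for each edge $e$, the leaves in each component of $T-e$ are consecutive on the cycle.

\begin{definition}[Tree joins and generalised wheels]
Let $T$ be a tree with at least two edges and with rim $C$. Partition its edges into $A=\{u_1v_1,\dots,u_nv_n\}$ and $B$, so that every path between two leaves has an even number of edges in $B$. For each $i$, let $D_i$ be a digraph containing $[u_i,v_i]$, whose other vertices lie neither in $T$ nor in another $D_j$. The \emph{$2$-Haj\'os tree join} $T(D_1,\dots,D_n;C)$ is the union of $C$, the digraphs $D_i-[u_i,v_i]$, and a digon for each edge of $B$. It is a \emph{Haj\'os tree join} if $B=\emptyset$, and a \emph{generalised wheel} if $A=\emptyset$.
\end{definition}

Let $\cH_1$ be the class of directed cycles. For $k\ge3$, let $\cH_k$ be generated by directed Haj\'os joins and Haj\'os tree joins, starting from the symmetric odd wheels if $k=3$ and from $\bid{K}_{k+1}$ if $k\geq4$. The following extends both the theorem of Stiebitz and Toft and, for $k\neq 2$, Mohar's directed Brooks' Theorem~\cite{Mohar}.

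\begin{theorem}[\cite{AAC}]\label{thm:AAC}
For $k=1$ and for $k\ge3$, a digraph is $k$-extremal if and only if it is in $\cH_k$.
\end{theorem}

Let $\cH_2$ be generated from the symmetric odd cycles by directed Haj\'os joins and $2$-Haj\'os tree joins. It contains all generalised wheels. Conjecture~9.2 of~\cite{AAC} asserts that $\cH_2$ is the class of $2$-extremal digraphs. We prove this, and we show that tree joins can be traded for a binary operation, modelled on Dirac's decomposition of critical graphs along two vertices~\cite{Dirac}. Call a vertex \emph{flat} if it is incident with exactly four arcs and these form two digons.

\begin{definition}[Digon sum]
Let $D_1$ and $D_2$ share exactly two vertices $p$ and $q$. Suppose that $D_1$ contains $[p,q]$ and that $D_2$ has a flat vertex $z$ with neighbours $p$ and $q$. Their \emph{digon sum} is $(D_1-[p,q])\cup(D_2-z)$.
\end{definition}

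Let $\cS_2$ be generated from the generalised wheels by directed Haj\'os joins and digon sums. Our main result is the following.

\begin{theorem}\label{thm:main}
For a digraph $D$, the following are equivalent:
\textup{(i)} $D$ is $2$-extremal; \textup{(ii)} $D\in\cS_2$; \textup{(iii)} $D\in\cH_2$.
\end{theorem}

Combined with Theorem~\ref{thm:AAC}, it gives a Brooks-type theorem with no excluded value of $k$. We state it for the parameter
\[
\Lambda(D)=\max_{u\ne v}\big(\lambda(u,v)+\lambda(v,u)\big)\le 2\lambda(D).
\]

\begin{theorem}\label{thm:all}
Let $k\ge1$ and $\Lambda(D)\le2k$. Then $D$ is $k$-dicolourable if and only if no block of a strong component of $D$ is in $\cH_k$.
\end{theorem}

Unless $\mathrm P=\mathrm{NP}$, no efficiently testable characterization exists for a larger bound on $\Lambda$.

\begin{theorem}\label{thm:complexity}
Fix $k\ge2$. The $k$-extremal digraphs can be recognized in linear time, and $k$-dicolourability can be decided in linear time for digraphs with $\Lambda\le2k$. For digraphs with $\Lambda\le2k+1$, it is NP-complete.
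\end{theorem}

For $k=2$ we also settle the list version. Given a list $L(v)$ for each vertex $v$, an \emph{$L$-dicolouring} is a dicolouring in which each vertex takes a colour from its list.

\begin{theorem}\label{thm:list}
Let $D$ be strong and biconnected with $\Lambda(D)\le4$, and let $L$ assign a list of two colours to each vertex. Then $D$ is $L$-dicolourable, unless all lists are equal and $D\in\cH_2$.
\end{theorem}

Sections~\ref{sec:def} and~\ref{sec:tools} contain notation and general tools. In Section~\ref{sec:first} we study minimum cuts of $2$-extremal digraphs. Section~\ref{sec:dec} proves a decomposition theorem, from which Theorems~\ref{thm:main} and~\ref{thm:all} are derived in Section~\ref{sec:struct}. Sections~\ref{sec:algo}, \ref{sec:hyper} and~\ref{sec:list} deal with complexity, hypergraphs and lists.

\section{Definitions}\label{sec:def}

Digraphs are finite and loopless. We allow parallel arcs, since contractions may create them. \emph{Dipath} and \emph{dicycle} stand for directed path and directed cycle. The words \emph{connected}, \emph{component}, \emph{cutvertex} and \emph{block} refer to the underlying graph, and \emph{biconnected} means connected with no cutvertex. To \emph{subdivide} a digon $[p,q]$ is to replace it by $[p,z]$ and $[z,q]$, where $z$ is new.

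Let $X\subseteq V(D)$. Its complement is $\overline X$, and $N(X)$ is the set of vertices of $\overline X$ with a neighbour in $X$. The numbers of arcs leaving and entering $X$ are $d^+(X)$ and $d^-(X)$. The digraph $D/X$ is obtained by identifying $X$ to one vertex and deleting the loops.

A digraph is \emph{Eulerian} if $d^+(v)=d^-(v)$ for each vertex $v$. In that case $d^+(X)=d^-(X)$ for every $X$, and we write $d(X)$ for this number. A connected Eulerian digraph is strong. A digraph with at least two vertices is \emph{$k$-arc-strong} if $d^+(X)\ge k$ whenever $\emptyset\ne X\ne V(D)$.

A \emph{colouring} is an arbitrary assignment of colours to the vertices. A digraph is \emph{$(k+1)$-dicritical} if it is not $k$-dicolourable but all its proper subdigraphs are. Such a digraph is biconnected and has no parallel arcs.

\section{Tools}\label{sec:tools}

We use Menger's Theorem and the submodularity of $d^+$ without further comment. Replacing some arc-disjoint dipaths by single arcs with the same ends cannot increase $\lambda$. Subdividing a digon preserves the property $\lambda\le2$. We also need two known theorems.

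\begin{theorem}[Lov\'asz~\cite{Lov}]\label{thm:lov}
If $\lambda(x,y)=\lambda(y,x)$ for all distinct $x,y\in V(D)$, then $D$ is Eulerian.
\end{theorem}

\begin{theorem}[Bang-Jensen, Bellitto, Schweser and Stiebitz~\cite{BBSS}]\label{thm:gallai}
Let $D$ be $(k+1)$-dicritical. Each block of the subdigraph induced by the vertices with in- and outdegree $k$ is a single arc, a dicycle (possibly a digon), a symmetric odd cycle or a symmetric complete digraph.
\end{theorem}

The rest of this section rearranges~\cite[Lemma 4.1]{AAC} and its proof.

\begin{lemma}\label{lem:block}
Let $D$ be strong with $\Lambda(D)\le2k$, and let $F$ be a $k$-arc-strong subdigraph of $D$. Then $\lambda_F(x,y)=k$ for all distinct $x,y\in V(F)$, and $F$ is a union of blocks of $D$.
\end{lemma}

\begin{proof}
For distinct $x,y\in V(F)$ we have $\lambda_F(x,y)\geq k$ and $\lambda_F(y,x)\ge k$, so $\lambda_F(x,y)=\lambda_D(x,y)=k$. Hence no dipath of $D-A(F)$ joins two distinct vertices of $F$.

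Let $z\in V(D)$. As $D$ is strong, $D-A(F)$ contains a dipath from $F$ to $z$ and a dipath from $z$ to $F$. Any dipath of the first kind starts where any dipath of the second kind ends. So all of them meet $F$ in the same vertex $\pi(z)$. The two ends of an arc outside $F$ have the same image under $\pi$. Thus each component of $D-A(F)$ contains exactly one vertex of $F$, and $F$ is a union of blocks.
\end{proof}

\begin{corollary}\label{cor:ext}
If $\Lambda(D)\le2k$, then every $(k+1)$-dicritical subdigraph of $D$ is $k$-extremal and is a block of a strong component of $D$. In particular:
\begin{enumerate}
\item[\textup{(a)}] a strong biconnected digraph with $\lambda\le k$ that is not $k$-dicolourable is $k$-extremal;
\item[\textup{(b)}] a $k$-extremal digraph is $(k+1)$-dicritical and Eulerian, and $\lambda(x,y)=k$ for all $x\ne y$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $F$ be a $(k+1)$-dicritical subdigraph. Suppose $d_F^+(X)<k$ for some $\emptyset\ne X\subsetneq V(F)$. Dicolour $F[X]$ and $F-X$ with colours in $\mathbb Z_k$, and shift the colours on $X$ by $j\in\mathbb Z_k$. Each arc leaving $X$ is monochromatic for only one $j$, so some $j$ gives a $k$-dicolouring of $F$, a contradiction. Hence $F$ is $k$-arc-strong. As $F$ is biconnected, Lemma~\ref{lem:block}, applied to the strong component containing $F$, and Theorem~\ref{thm:lov} give all the assertions.
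\end{proof}

\section{First properties of $2$-extremal digraphs}\label{sec:first}

In this section $D$ is $2$-extremal. Here and in Sections~\ref{sec:dec} and~\ref{sec:struct}, dicolourings use two colours. A vertex $v$ is \emph{low} if $d(v)=2$, and \emph{high} otherwise. A set $X$ is \emph{tight} if $d(X)=2$. By Corollary~\ref{cor:ext}, any two vertices are separated by a tight set.

\begin{lemma}\label{lem:contract}
If $X$ is tight, then $D[X]$ is connected, and $D/X$ is Eulerian and biconnected with $\lambda(D/X)\le2$.
\end{lemma}

\begin{proof}
Each component of $D[X]$ contributes at least $2$ to $d(X)$, so there is only one. The same holds for $D[\overline X]$, so the contracted vertex is not a cutvertex of $D/X$. Any other cutvertex would be a cutvertex of $D$. Clearly $D/X$ is Eulerian.

The contracted vertex has in- and outdegree $2$, so it remains to bound $\lambda_{D/X}(x,y)$ for $x,y\in\overline X$. Let $Z$ be tight with $x\in Z$ and $y\notin Z$. If $Z\cap X=\emptyset$, we are done. Otherwise $d(Z\cup X)\le d(Z)+d(X)-d(Z\cap X)\le2$, and we use $Z\cup X$.
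\end{proof}

The next lemma refines~\cite[Lemmas 3.3 and 4.4]{AAC} for two colours; see~\cite{SST,Yue} for the corresponding dichotomy in hypergraphs. Part (iv) is the key to our induction.

\begin{lemma}\label{lem:cut}
Let $X$ be tight. We can write $\{X,\overline X\}=\{M,R\}$, and name the arcs from $M$ to $R$ as $a_1r_1,a_2r_2$ and those from $R$ to $M$ as $s_1b_1,s_2b_2$, so that the following hold.
\begin{enumerate}
\item[\textup{(i)}] Every dicolouring of $D[M]$ gives one colour to $a_1,a_2,b_1,b_2$, and has a monochromatic $b_ia_i$-dipath for $i=1,2$.
\item[\textup{(ii)}] $D[R]$ contains vertex-disjoint dipaths $P_1,P_2$, where $P_i$ goes from $r_i$ to $s_i$.
\item[\textup{(iii)}] $D/M$ is $2$-extremal.
\item[\textup{(iv)}] There are a vertex $x$ and sets $M_1,M_2$ with $M_1\cup M_2=M$, $M_1\cap M_2=\{x\}$ and $a_i,b_i\in M_i$, such that no arc joins $M_1\sm\{x\}$ and $M_2\sm\{x\}$.
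\end{enumerate}
Moreover, in a $2$-colouring of $D$ that dicolours both $D[M]$ and $D[R]$, exactly two of the four cut arcs are monochromatic.
\end{lemma}

\begin{proof}
Take dicolourings $\alpha$ of $D[X]$ and $\beta$ of $D[\overline X]$, and let $\beta'$ be $\beta$ with its colours exchanged. Both $\alpha\cup\beta$ and $\alpha\cup\beta'$ have a monochromatic dicycle, which must cross the cut. Each cut arc is monochromatic in exactly one of these two colourings. So the two dicycles share the four cut arcs, and each consists of two cut arcs and one dipath on each side. This proves the last assertion.

The two dipaths of the first dicycle have equal colours under $\alpha\cup\beta$, and those of the second have different colours. Hence exactly one of $\alpha,\beta$ is constant on the ends of the cut arcs in its side. Since $\alpha$ and $\beta$ were chosen independently, there is a side $M$ on which every dicolouring is constant in this sense, while on the other side $R$ none is.

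Thus every dicolouring of $D[R]$ has, in each colour, a monochromatic dipath from the head of an arc entering $R$ to the tail of an arc leaving $R$. So $D/M$ has no dicolouring, and (iii) follows from Lemma~\ref{lem:contract} and Corollary~\ref{cor:ext}(a).

Fix a dicolouring of $D[R]$, let $P_i$ be such a dipath of colour $i$, and name the arcs so that (ii) holds. For any dicolouring of $D[M]$, one of the two dicycles above uses $a_1r_1$ and $s_1b_1$, and the other uses $a_2r_2$ and $s_2b_2$. This gives (i).

If $a_i=b_i$ for some $i$, then (iv) holds with $M_i=\{a_i\}$ and $M_{3-i}=M$. Otherwise, obtain $D'$ from $D[M]$ by adding new arcs $e_1=a_1b_1$ and $e_2=a_2b_2$. It is connected and Eulerian, and $\lambda(D')\le2$ by (ii). By (i), $D'-e_2$ has no dicolouring, so it has a $3$-dicritical subdigraph, which must contain $e_1$. By Corollary~\ref{cor:ext}, this subdigraph is a block of $D'$. So $e_1$ and $e_2$ lie in different blocks, and a cutvertex $x$ of $D'$ separating them gives (iv).
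\end{proof}

\begin{corollary}[{\cite[Lemma 4.3]{AAC}}]\label{cor:digon}
If $[p,q]$ is a digon of $D$, then in every dicolouring of $D-[p,q]$ the vertices $p$ and $q$ have the same colour, and no monochromatic dipath of $D-[p,q]$ joins them in either direction.
\end{corollary}

\begin{proof}
The colours are equal because $D$ has no dicolouring. By Lemma~\ref{lem:cut}, $pq$ and $qp$ are then the only monochromatic arcs across a tight set separating $p$ from $q$.
\end{proof}

\section{Directed Haj\'os joins and digon sums -- A decomposition theorem}\label{sec:dec}

Let $D$ be $2$-extremal. A \emph{mixed cut} is a pair $(v,e)$ of a vertex and an arc such that $D-v-e$ is disconnected. A \emph{$2$-separation} with \emph{separator} $\{p,q\}$ is a partition $(Z_1,Z_2)$ of $V(D)\sm\{p,q\}$ into non-empty sets with no arc between them. It is \emph{proper} if each $Z_i$ contains a vertex that is not flat. We call $D$ \emph{prime} if it has no mixed cut and no proper $2$-separation. The aim of this section is the following result.

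\begin{theorem}\label{thm:dec}
Every prime $2$-extremal digraph is a generalised wheel.
\end{theorem}

\subsection{Properties of the two operations}

The first lemma is essentially~\cite[Lemmas 5.3 and 5.4]{AAC}.

\begin{lemma}\label{lem:mixed}
If a $2$-extremal digraph $D$ has a mixed cut $(v,uw)$, then $v$ is high and $D$ is a directed Haj\'os join of two smaller $2$-extremal digraphs.
\end{lemma}

\begin{proof}
As $D$ is biconnected, $D-v-uw$ has exactly two components $U\ni u$ and $W\ni w$. Since $d(U),d(W)\ge2$, the vertex $v$ is incident with at least six arcs, so it is high.

Let $D_1=D[U\cup\{v\}]+uv$ and $D_2=D[W\cup\{v\}]+vw$. Then $D_1=D/(W\cup\{v\})$ and $D_1-v$ is connected, so $D_1$ is Eulerian and biconnected. There is a $wv$-dipath in $D[W\cup\{v\}]$, so $\lambda(D_1)\le2$. Suppose $D_1$ has a dicolouring, and combine it with a dicolouring of $D[W\cup\{v\}]$ that agrees at $v$. A monochromatic dicycle of $D$ must use $uw$. It thus contains a $vu$-dipath of $D_1$, which forms a monochromatic dicycle with $uv$, a contradiction. So $D_1$ is $2$-extremal, and symmetrically so is $D_2$.
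\end{proof}

\begin{lemma}\label{lem:sep}
Let $D$ be $2$-extremal with no mixed cut, and let $(Z_1,Z_2)$ be a $2$-separation with separator $\{p,q\}$. Up to exchanging $Z_1$ and $Z_2$, $D$ is the digon sum of the $2$-extremal digraphs
\[
D_1=(D-Z_2)+[p,q]\qquad\text{and}\qquad D_2=(D-Z_1)+[p,z]+[z,q],
\]
where $z$ is a new vertex. If the separation is proper, both are smaller than $D$.
\end{lemma}

We call $Z_2$ the \emph{odd side}. It is the unique side $Z_i$ such that every dicolouring of $D[Z_i\cup\{p,q\}]$ gives different colours to $p$ and $q$.

\begin{proof}
Let $G_i$ be $D[Z_i\cup\{p,q\}]$ without the arcs between $p$ and $q$. It is connected, because $D$ is biconnected. The difference $d^-_{G_i}(Y)-d^+_{G_i}(Y)$ has the same value $\delta_i$ for all $Y\subseteq V(G_i)$ containing $p$ but not $q$. Hence $\lambda_{G_i}(q,p)=\lambda_{G_i}(p,q)+\delta_i$.

Suppose $\lambda_{G_1}(p,q)=0$. Take such a set $Y$ with no arc of $G_1$ leaving it. Then $\delta_1=\lambda_{G_1}(q,p)$ arcs of $G_1$ enter $Y$, and $\delta_1\in\{1,2\}$. If only one arc enters, it forms a mixed cut with $p$ when $Y\ne\{p\}$, and with $q$ when $Y=\{p\}$. So $\lambda_{G_1}(q,p)=2$, and $D-Z_1$ has no $qp$-dipath. Now each of $G_1$ and $D-Z_1$ has a set that separates $p$ from $q$ and that no arc leaves. Exchanging the colours on such a set preserves dicolourings. So both digraphs have a dicolouring giving $p$ colour $1$ and $q$ colour $2$. Their union dicolours $D$, a contradiction.

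By symmetry, the four numbers $\lambda_{G_i}(p,q)$ and $\lambda_{G_i}(q,p)$ are positive. As $\lambda(D)=2$, they all equal $1$, and $p$ and $q$ are non-adjacent. So $\delta_i=0$ and $G_i$ is Eulerian, whence it contains a $pq$-dipath and a $qp$-dipath that are arc-disjoint. Therefore both digraphs $G_i+[p,q]$ are Eulerian and biconnected with $\lambda\le2$. This remains true after subdividing $[p,q]$.

Since $D$ has no dicolouring, one of the two sides, say $G_1$, has no dicolouring giving $p$ and $q$ different colours. So $D_1$ is $2$-extremal. By Corollary~\ref{cor:digon}, a dicolouring of $G_1$ has no monochromatic dipath between $p$ and $q$. Hence a dicolouring of $G_2$ giving $p$ and $q$ the same colour would extend to $D$. There is thus none, and $D_2$ is $2$-extremal.

Finally, if $Z_1$ is a single vertex, that vertex is flat. So $|Z_1|\ge2$ for a proper separation, and $D_1$ and $D_2$ are smaller than $D$.
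\end{proof}

\begin{lemma}\label{lem:closed}
Every digraph in $\cS_2$ is $2$-extremal. More precisely, generalised wheels are $2$-extremal, and so are directed Haj\'os joins and digon sums of $2$-extremal digraphs.
\end{lemma}

\begin{proof}
A generalised wheel with tree $T$ is Eulerian and biconnected. Each component of $T-e$, for an edge $e$, spans a set $X$ with $d(X)=2$, so $\lambda\le2$. A proper $2$-colouring of $T$ makes the rim monochromatic, so there is no dicolouring. The assertion on directed Haj\'os joins is~\cite[Lemma 5.3]{AAC}.

Let $D$ be the digon sum of $2$-extremal digraphs $D_1,D_2$, and put $G_1=D_1-[p,q]$ and $G_2=D_2-z$. Both $G_i$ are connected, so $D$ is biconnected, and it is Eulerian. Dicolourings of $G_1$ give $p$ and $q$ the same colour, and those of $G_2$ give them different colours. So $D$ has no dicolouring.

Note that $\lambda_{G_i}(p,q)=\lambda_{G_i}(q,p)=1$. Suppose that $D$ has three arc-disjoint $xy$-dipaths, and let $G_i$ contain $x$; if possible, choose $i$ so that it also contains $y$. If $y\in V(G_i)$, the dipaths traverse $G_{3-i}$ at most once in each direction. We can then reroute them through the arcs deleted from $D_i$, contradicting $\lambda(D_i)=2$. Otherwise $x,y\notin\{p,q\}$. Stop each dipath at its first vertex in $\{p,q\}$. Two of them end at the same vertex, say $p$. The third can be extended to $p$ through the deleted arcs if necessary. This again contradicts $\lambda(D_i)=2$.
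\end{proof}

\subsection{Proof of Theorem~\ref{thm:dec}}

We argue by induction on the number of vertices of the prime $2$-extremal digraph $D$. It suffices to show that $D=\bid T\cup C$ for a tree $T$ with at least two edges and a rim $C$. Indeed, under a proper $2$-colouring of $T$ the only dicycle that can be monochromatic is $C$. So the leaves are then pairwise at even distance.

\medskip\noindent\textbf{Case 1:} $D$ has at most one high vertex.

If there is none, Theorem~\ref{thm:gallai} shows that $D$ is a symmetric odd cycle. This is a generalised wheel whose tree is a path.

So let $h$ be the high vertex, and apply Theorem~\ref{thm:gallai} to the connected digraph $D-h$. No block is a single arc, since that arc would form a mixed cut with $h$. No block is a symmetric cycle or a symmetric complete digraph on three or more vertices, since its vertices could have no further arcs. So all blocks are dicycles. Each vertex of $D-h$ either lies in two blocks and is not adjacent to $h$, or lies in one block and is joined to $h$ by a digon.

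If all blocks are digons, then $D-h$ is a symmetric path and $h$ is low. So some block $C$ has length at least $3$. No vertex of such a block is flat. If $C'$ were a second one, a cutvertex of $D-h$ separating $C$ from $C'$ would form with $h$ the separator of a proper $2$-separation. So all other blocks are digons. Hence $D$ consists of $C$ and a symmetric subdivided star with centre $h$ and leaf set $V(C)$, as required.

\medskip\noindent\textbf{Case 2:} $D$ has two high vertices.

Take a tight set separating them, and use the notation of Lemma~\ref{lem:cut}. Both $M$ and $R$ contain a high vertex, so $|M|\ge2$. Let $m$ be the contracted vertex of $D/M$; it is low. A vertex of $R$ that is not flat in $D/M$ is not flat in $D$.

\setcounter{claim}{0}
\renewcommand{\theclaim}{\arabic{claim}}
\begin{claim}
$D/M$ is prime.
\end{claim}

\begin{proofclaim}
If $(v,e)$ is a mixed cut of $D/M$, then $v\ne m$ by Lemma~\ref{lem:mixed}, so $(v,e)$ is a mixed cut of $D$.

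Let $(Z_1,Z_2)$ be a proper $2$-separation of $D/M$. If $m\in Z_1\cup Z_2$, then replacing $m$ by $M$ gives a proper $2$-separation of $D$. So the separator is $\{m,q\}$ with $q\in R$. Each $Z_i$ is incident with at least two of the four cut arcs, for otherwise $q$ is a cutvertex of $D$ or lies in a mixed cut. So each is incident with exactly two, and $q$ with none. One of $P_1,P_2$ avoids $q$, and hence lies inside $Z_1$ or $Z_2$. Therefore we may number the sides so that $r_i,s_i\in Z_i$. By Lemma~\ref{lem:cut}(iv), the sets $Z_i\cup(M_i\sm\{x\})$ form a proper $2$-separation of $D$ with separator $\{x,q\}$, a contradiction.
\end{proofclaim}

By induction, $D/M$ is a generalised wheel, with tree $T_R$ and rim $C_R$. It has a high vertex, so $T_R$ has at least three leaves, and $|R|\ge3$. In a generalised wheel with at least three leaves, the digons are the edges of the tree, no leaf is flat, and every other low vertex is flat.

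If $m$ were flat, then $N(M)$ would consist of two vertices and would miss some leaf of $T_R$. It would thus be the separator of a proper $2$-separation of $D$. So $m$ is a leaf of $T_R$. Let $t$ be its neighbour in $T_R$. Then $t=r_i=s_j$ for some $i$ and $j$, and $i=j$ because $P_1$ and $P_2$ are disjoint. Say $r_2=s_2=t$. Now $r_1$ and $s_1$ are the successor and the predecessor of $m$ on $C_R$, and $r_1,s_1,t$ are distinct. As $r_1$ is not flat and $D$ is prime, we have:
\begin{equation}\label{eq:star}
\text{if $q\in M$, $Z\subseteq M\sm\{q\}$ and $N(Z)\subseteq\{t,q\}$, then every vertex of $Z$ is flat.}
\end{equation}

Apply this to $q=x$ and $Z=M_2\sm\{x\}$. If $a_2\ne b_2$, one of these two vertices lies in $Z$, and its arc to or from $t$ is in no digon, contrary to~\eqref{eq:star}. So $a_2=b_2$. Call this vertex $t'$.

Obtain $D'$ from $D[M]$ by adding two vertices $r$ and $r'$, the arcs $a_1r$ and $rb_1$, and the digons $[t',r']$ and $[r',r]$. This is $D/R$ with one digon subdivided. By Lemma~\ref{lem:contract}, $D'$ is Eulerian and biconnected with $\lambda(D')\le2$. In a dicolouring of $D'$, the vertex $r$ would have the colour of $t'$. By Lemma~\ref{lem:cut}(i), it would then close a monochromatic dicycle with a $b_1a_1$-dipath. So $D'$ is $2$-extremal, and it is smaller than $D$. The vertices $r$ and $r'$ are low. A vertex of $M$ that is not flat in $D'$ is not flat in $D$.

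\begin{claim}
$D'$ is prime.
\end{claim}

\begin{proofclaim}
If $(v,e)$ is a mixed cut of $D'$, then $v\in M$ by Lemma~\ref{lem:mixed}. Also $e\notin[r,r']$, since $e$ is a bridge of $D'-v$. So $(v,e)$ disconnects $D'/\{r,r'\}=D/R$, and hence disconnects $D$, a contradiction.

Let $(Z_1,Z_2)$ be a proper $2$-separation of $D'$ with separator $\{p,q\}$. If $p,q\in M$, then $r$ and $r'$ lie in the same side, and replacing them by $R$ gives a proper $2$-separation of $D$. Also $\{p,q\}\ne\{r,r'\}$, since $D[M]$ is connected. So we may assume that $p\in\{r,r'\}$, that $q\in M$, and that the other vertex of $\{r,r'\}$ is in $Z_2$. Thus $Z_1\subseteq M$.

If $p=r'$, then $a_1,b_1\notin Z_1$. So $N_D(Z_1)\subseteq\{t,q\}$, contrary to~\eqref{eq:star}.

If $p=r$, then $t'\notin Z_1$. In $D$, the set $Z_1$ is incident with at least two cut arcs, as otherwise $q$ is a cutvertex or lies in a mixed cut. So $a_1,b_1\in Z_1$, and $N_D(Z_2\sm\{r'\})\subseteq\{t,q\}$. Since $r'$ is flat, $Z_2\sm\{r'\}$ contains a vertex that is not flat, contrary to~\eqref{eq:star}.
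\end{proofclaim}

By induction, $D'$ is a generalised wheel, with tree $T_M$ and rim $C_M$. It has a high vertex, so $T_M$ has at least three leaves. If $r$ were flat, then $a_1=b_1$, and $N_D(R)=\{a_1,t'\}$ would miss a leaf of $T_M$ lying in $M$. This would give a proper $2$-separation of $D$. So $r$ is a leaf of $T_M$, its neighbour in $T_M$ is $r'$, and $a_1r$ and $rb_1$ lie on $C_M$. Put
\[
T=(T_R-m)\cup(T_M-\{r,r'\})+tt',\qquad C=(C_R-m)\cup(C_M-r)+a_1r_1+s_1b_1 .
\]
Then $T$ is a tree, $C$ is a dicycle on its leaves, and $D=\bid T\cup C$. The leaves on each side of $tt'$ are consecutive on $C$. For any other edge $e$, one component of $T-e$ is a component of $T_R-e$ avoiding $m$, or of $T_M-e$ avoiding $r$. Its leaves are thus consecutive on $C$ too. So $C$ is a rim of $T$. \qed

\section{Haj\'os tree joins -- Structure theorems}\label{sec:struct}

To reach $\cH_2$, we must assemble digon sums into a tree join. The order matters: we cut along a separation whose odd side is as small as possible.

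\begin{lemma}\label{lem:tree}
Every $2$-extremal digraph $D$ with no mixed cut is a $2$-Haj\'os tree join of (possibly zero) $2$-extremal digraphs.
\end{lemma}

\begin{proof}
We use induction on $|V(D)|$. If $D$ is prime, apply Theorem~\ref{thm:dec}. Otherwise, choose a proper $2$-separation $(Z_1,Z_2)$ whose odd side $Z_2$ has minimum size. Let $p,q,z,D_1,D_2$ be as in Lemma~\ref{lem:sep}.

Suppose $(v,e)$ is a mixed cut of $D_2$. Then $v\ne z$, as $z$ is low. Each of $p,q$ is either equal to $v$ or in the component of $D_2-v-e$ containing $z$. So the other component lies in $Z_2$, and $(v,e)$ is a mixed cut of $D$, a contradiction.

By induction, $D_2=T(F_1,\dots,F_n;C)$ with all $F_i$ $2$-extremal. Choose such a representation, with edge partition $(A,B)$, so that $n$ is minimum. Then no $F_i$ is a symmetric odd cycle, since its edge could be replaced by an even path of edges of $B$.

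If $z\notin V(T)$, then $z$ is a flat vertex of some $F_i$. Replace $F_i$ by the digon sum of $D_1$ and $F_i$, which is $2$-extremal by Lemma~\ref{lem:closed}. This represents $D$ as required. So assume $z\in V(T)$.

\renewcommand{\theclaim}{\thetheorem.\arabic{claim}}
\begin{claim}
No edge of $A$ is incident with $z$.
\end{claim}

\begin{proofclaim}
Suppose $z=u_i$. Each edge of $T$ at $z$ contributes at least $1$ to $d_{D_2}(z)=2$, and so does $C$ if $z$ is a leaf. Hence $z$ is low in $F_i$. Its outneighbour in $F_i$ other than $v_i$ is $p$ or $q$, say $q$. As $q\notin V(T)$, the arc $qz$ is also in $F_i$. So $z$ is flat in $F_i$, with neighbours $q$ and $v_i$.

Let $Y=V(F_i)\sm\{z,q,v_i\}$. If $Y=\emptyset$, then $F_i=\bid K_3$. If $Y$ is non-empty and all its vertices are flat, they form symmetric paths between $q$ and $v_i$. Then $\lambda(F_i)=2$ forces $F_i$ to be a symmetric cycle, necessarily odd. Both cases are excluded, so $Y$ contains a vertex that is not flat.

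No vertex of $Y$ is adjacent to $z$, so $Y\subseteq Z_2$. Thus $Y$ is a side of a proper $2$-separation of $D$ with separator $\{q,v_i\}$, the other side containing $Z_1$. It is the odd side, because every dicolouring of $F_i-z$ gives $q$ and $v_i$ different colours. By minimality, $Y=Z_2$. Then $F_i$ has as many vertices as $D_2$, which is impossible since $T$ has at least three vertices.
\end{proofclaim}

Suppose $z$ is a leaf of $T$. Its two arcs on $C$ form a digon, so $C$ is a digon and $T$ is a path. The digon $C$ and the digons of $B$ are odd in number, and exactly two of them contain $z$. So one of them avoids $z$. Use that one as the rim, and regard $C$ as an edge of $B$. In the new representation $z$ is not a leaf.

We may therefore assume that $z$ has degree $2$ in $T$, with $pz,zq\in B$. Replace these two edges by one edge $pq\in A$ carrying $D_1$. The parity condition is preserved. The new tree has at least two edges, since $Z_2\neq\emptyset$. The resulting $2$-Haj\'os tree join is $D$.
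\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i)$\Rightarrow$(iii). This follows by induction from Lemmas~\ref{lem:mixed} and~\ref{lem:tree}, since the constituents of a $2$-Haj\'os tree join are smaller than the join.

(iii)$\Rightarrow$(ii). Symmetric odd cycles are generalised wheels. Given $T(D_1,\dots,D_n;C)$, subdivide each edge $u_iv_i\in A$ by a vertex $z_i$. The new tree and $C$ form a generalised wheel in which each $z_i$ is flat. Taking the digon sum with $D_i$ at $z_i$, for each $i$ in turn, gives $T(D_1,\dots,D_n;C)$. So $\cS_2$ is closed under $2$-Haj\'os tree joins.

(ii)$\Rightarrow$(i). This is Lemma~\ref{lem:closed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
By Theorems~\ref{thm:AAC} and~\ref{thm:main}, $\cH_k$ is the class of $k$-extremal digraphs for every $k\ge1$. Its members are not $k$-dicolourable. Conversely, a digraph that is not $k$-dicolourable has a $(k+1)$-dicritical subdigraph, and Corollary~\ref{cor:ext} applies.
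\end{proof}

\begin{corollary}\label{cor:tw}
The underlying graph of a $k$-extremal digraph has treewidth at most $\max(k,3)$. For $k=2$ it is planar, and if it is $3$-connected, the digraph is a generalised wheel.
\end{corollary}

\begin{proof}
Consider underlying graphs. A tree together with a rim is a cycle or a subdivided Halin graph, so it is planar and has treewidth at most $3$. A tree join is a subgraph of the graph obtained by gluing the $D_i$ along edges onto such a graph. A directed Haj\'os join is a subgraph of the graph obtained by gluing $D_1$ and $D_2$ along edges onto the triangle $uvw$. Gluing along an edge preserves planarity and upper bounds on treewidth. The first two assertions follow by induction.

In Lemma~\ref{lem:mixed}, $D_1$ has at least three vertices when $k=2$, so $\{u,v\}$ is a separator. Hence a $3$-connected $2$-extremal digraph is prime, and Theorem~\ref{thm:dec} applies.
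\end{proof}

\section{Recognition algorithm and hardness}\label{sec:algo}

For $k\ge3$, an $\mathcal O(n^{10})$ recognition algorithm is given in~\cite{AAC}. Hardness of dicolouring under degree restrictions was studied in~\cite{AA,HLM}. Like the reduction for degree six in~\cite{HLM}, ours starts from satisfiability with few occurrences.

\begin{proof}[Proof of Theorem~\ref{thm:complexity}]
Bodlaender's algorithm~\cite{Bod} finds in linear time a tree decomposition of width at most $\max(k,3)$, or reports that there is none. In the second case the digraph is not $k$-extremal, by Corollary~\ref{cor:tw}. In the first case we apply Courcelle's Theorem~\cite{Cou}. Indeed, the following properties are expressible in monadic second-order logic: being strong; being biconnected; not being $k$-dicolourable; and having, for all $x\ne y$, a set $X$ with $x\in X$, $y\notin X$ and $d^+(X)\le k$. Running this test on the blocks of the strong components decides $k$-dicolourability when $\Lambda\le2k$, by Theorem~\ref{thm:all}.

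For hardness, we reduce from satisfiability of formulas in which each clause has two or three literals and each literal occurs at most twice. This problem is NP-complete: apply~\cite{Tovey} and eliminate the variables that occur with only one sign.

Start with a vertex $o$, whose colour we call $1$. A \emph{gadget} on a set $S$ of two or three \emph{terminals} is defined as follows. If $|S|\le k$, it is a copy of $\bid K_k$ containing $S$, whose other vertices are joined to $o$ by digons. If $|S|=3$ and $k=2$, it is a directed triangle on $S$. In both cases, every $k$-dicolouring gives colour $1$ to some terminal. Also, any prescribed terminal can be made the only vertex of the gadget with colour $1$.

For each variable, take a gadget whose terminals are its two literals. For each clause $c$, take a gadget with terminals $c_\ell$ for $\ell\in c$. Add an arc from $o$ to each literal, and the arcs $\ell\to c_\ell\to o$ for all $\ell\in c$. In the resulting digraph $D$, every vertex other than $o$ has indegree $k$ and outdegree at most $k+1$. Hence $\Lambda(D)\le2k+1$.

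Suppose $D$ is $k$-dicoloured. For each variable, choose a literal of colour $1$ and declare it false. Each clause $c$ has a terminal $c_\ell$ of colour $1$. Because of the dicycle $o\to\ell\to c_\ell\to o$, the literal $\ell$ does not have colour $1$, so it is true.

Conversely, take a satisfying assignment. In each variable gadget, give colour $1$ only to the false literal. In each clause gadget, give it only to one terminal $c_\ell$ with $\ell$ true. A dicycle avoiding $o$ lies inside a gadget, so it is not monochromatic. The outneighbours of $o$ of colour $1$ are the false literals, and these have no outneighbour of colour $1$. So no dicycle through $o$ is monochromatic either.
\end{proof}

\section{The hypergraph case}\label{sec:hyper}

Hyperedges have size at least two, and a hypergraph is \emph{$k$-colourable} if some colouring with $k$ colours has no monochromatic hyperedge. Let $d_H(X)$ be the number of hyperedges of $H$ meeting both $X$ and $\overline X$. This function is symmetric and submodular. Call $H$ \emph{$k$-extremal} if it is not $k$-colourable, all its proper subhypergraphs are, and any two vertices are separated by a set $X$ with $d_H(X)\le k$.

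In~\cite[Section 8]{AAC}, a digraph is compared with the hypergraph of all its induced dicycles, and this hypergraph need not be extremal when the digraph is. Keeping only some of the dicycles gives an exact correspondence. A \emph{frame} of a $k$-extremal digraph is a partition of its arcs into dicycles whose vertex sets form a hypergraph that is not $k$-colourable.

\begin{theorem}\label{thm:frame}
Let $k\ge1$. Every $k$-extremal digraph has a unique frame. The hypergraphs of these frames are exactly the $k$-extremal hypergraphs.
\end{theorem}

\begin{lemma}\label{lem:frame}
Let $\cC$ be a frame of a $k$-extremal digraph $D$, let $e$ be an arc of $C\in\cC$, and let $\varphi$ be a $k$-dicolouring of $D-e$. Then $C$ is the only monochromatic dicycle of $D$. In particular, $\cC$ is the only frame of $D$, and it contains every digon.
\end{lemma}

\begin{proof}
Some member of $\cC$ is monochromatic, and it must be $C$. Any other monochromatic dicycle also contains $e$. It therefore contains a dipath $P$, arc-disjoint from $C$, from a vertex $x$ of $C$ to a different vertex $y$ of $C$. Choose $X$ with $x\in X$, $y\notin X$ and $d(X)=k$. At most $k$ members of $\cC$ cross the cut, and $C$ is one of them.

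View the colours as elements of $\mathbb Z_k$, and let $\varphi_j$ be obtained by adding $j$ to the colours on $X$. Each $\varphi_j$ makes some member of $\cC$ monochromatic, necessarily a crossing one. Each crossing member is monochromatic for at most one $j$. So each crossing member other than $C$ is monochromatic for some $j\ne0$, and its arcs leaving $X$ are not monochromatic under $\varphi$. But $P$ has a monochromatic arc leaving $X$, a contradiction.

Uniqueness follows because $\varphi$ does not depend on $\cC$. If $e$ lies in a digon, that digon is monochromatic, so it is $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frame}]
We construct frames by induction along the definition of $\cH_k$. A dicycle is its own frame when $k=1$, and the digons form a frame of each symmetric starting digraph.

For a directed Haj\'os join, take frames of $D_1$ and $D_2$, and merge their members $C_1\ni uv$ and $C_2\ni vw$ into one dicycle through $uw$. If a $k$-colouring makes no other member monochromatic, then it makes $C_1$ and $C_2$ monochromatic, and hence their merger too.

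For a tree join, take the rim, the digons of $B$, and the frames of the $D_i$ without the digons $[u_i,v_i]$. If no member other than the rim is monochromatic, then each edge of $A$ has ends of equal colour and each edge of $B$ has ends of different colours. Since $B\neq\emptyset$ only when $k=2$, the rim is then monochromatic.

Let $H$ be the hypergraph of the frame of $D$. Then $d_H(X)\le d_D(X)$ for all $X$. By Lemma~\ref{lem:frame}, deleting any hyperedge makes $H$ $k$-colourable. So $H$ is $k$-extremal.

Conversely, let $H$ be $k$-extremal. Shifting colours as in Corollary~\ref{cor:ext} shows that $d_H(X)\ge k$ for $\emptyset\ne X\ne V(H)$. Call $X$ tight if equality holds. We uncross tight sets as for Gomory--Hu trees. Fix a vertex $\rho$. For $v\ne\rho$, submodularity gives a unique minimal tight set $X_v$ containing $v$ but not $\rho$. Any two vertices are separated by a tight set avoiding $\rho$, and hence by some $X_v$.

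Suppose $X_u$ and $X_v$ meet and neither contains the other. Then $u\notin X_v$ by minimality. Moreover,
\[
d_H(X_u\sm X_v)+d_H(X_v\sm X_u)\le d_H(X_u)+d_H(X_v)=2k .
\]
So $X_u\sm X_v$ is tight, contradicting the minimality of $X_u$. Thus the sets $X_v$ form a laminar family, and we can order $V(H)$ so that each of them is an interval.

Replace each hyperedge by the dicycle that visits its vertices cyclically in this order. The resulting digraph $D$ is Eulerian and $d_D(X_v)=d_H(X_v)=k$, so $\lambda(D)\le k$. It is not $k$-dicolourable. It is biconnected, since otherwise $H$ would be the union of two proper subhypergraphs sharing at most one vertex, and would be $k$-colourable. By Corollary~\ref{cor:ext}(a), $D$ is $k$-extremal, and the chosen dicycles form its frame.
\end{proof}

Yue~\cite{Yue} generates the $2$-extremal hypergraphs by Toft splits, each subject to an admissibility condition on the minimum cuts of one factor. Theorem~\ref{thm:frame} gives a construction with no condition on cuts. Hypergraphs of the starting type below appear as examples in~\cite{SST}.

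\begin{corollary}
Start from the trees with at least two edges whose leaves are pairwise at even distance, each with its set of leaves added as a hyperedge. The $2$-extremal hypergraphs are exactly those generated from these by the following operations.
\begin{enumerate}
\item[\textup{(a)}] If $H_1$ and $H_2$ share exactly one vertex $v$, take their union, and replace a hyperedge $e_1\ni v$ of $H_1$ and a hyperedge $e_2\ni v$ of $H_2$ by $e_1\cup e_2$.
\item[\textup{(b)}] If $H_1$ and $H_2$ share exactly two vertices $p$ and $q$, $\{p,q\}$ is a hyperedge of $H_1$, and a vertex $z$ of $H_2$ lies in exactly the hyperedges $\{p,z\}$ and $\{z,q\}$, take their union and delete $z$ and these three hyperedges.
\end{enumerate}
\end{corollary}

\begin{proof}
The starting hypergraphs are those of the frames of generalised wheels. A directed Haj\'os join acts on frames by (a). Every instance of (a) arises in this way, by choosing the arc entering $v$ in the dicycle of $e_1$ and the arc leaving $v$ in that of $e_2$. Frames contain all digons, so the instances of (b) correspond to digon sums. The result of (b) is not $2$-colourable, since one part forces $p$ and $q$ to have equal colours and the other forces different colours. It is therefore the hypergraph of the frame of the sum. Now apply Theorems~\ref{thm:main} and~\ref{thm:frame}.
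\end{proof}

\section{List dicolouring}\label{sec:list}

In this section all lists have size two.

\begin{lemma}\label{lem:pre}
If $F$ has no $2$-arc-strong subdigraph, then for every vertex $v$ and every $c\in L(v)$, some $L$-dicolouring of $F$ gives $v$ the colour $c$.
\end{lemma}

\begin{proof}
We use induction, the case of one vertex being trivial. As $F$ is not $2$-arc-strong, there is a proper subset $X\ni v$ such that one of the two directions between $X$ and $\overline X$ has at most one arc. Dicolour $F[X]$ so that $v$ receives $c$. Then dicolour $F[\overline X]$ so that this arc, if it exists, is not monochromatic. Every dicycle meeting both sides uses this arc.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Suppose $D$ is not $L$-dicolourable. By Lemma~\ref{lem:pre}, it has a $2$-arc-strong subdigraph. By Lemma~\ref{lem:block}, the only one is $D$ itself, and $\lambda(x,y)=2$ for all $x\neq y$. So Lemma~\ref{lem:pre} applies to every proper subdigraph of $D$.

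Let $xy$ be an arc and $c\in L(y)$. Choose $X$ with $x\in X$, $y\notin X$ and $d^+(X)=2$, and let $x'y'$ be the other arc leaving $X$. Dicolour $D[\overline X]$ so that $y$ receives $c$. Then dicolour $D[X]$ so that $x'y'$ is not monochromatic. Some dicycle is monochromatic, and it must use $xy$. Hence $c\in L(x)$.

So adjacent vertices have equal lists, and all lists are equal. Thus $D$ is not $2$-dicolourable, and $D\in\cH_2$ by Theorem~\ref{thm:all}.
\end{proof}

We have not been able to extend this argument to longer lists. A positive answer to the following question would generalize the theorem of Bastida and Brettell~\cite{BB} to digraphs.

\begin{question}
Let $k\ge3$, and let $D\notin\cH_k$ be strong and biconnected with $\lambda(D)\le k$. Is $D$ $L$-dicolourable whenever all lists have size $k$?
\end{question}

\end{document}
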